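\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mb}{\bar M}
\newcommand{\GeV}{\,\mathrm{GeV}}
\begin{document}
\title{Baryon Asymmetry and Minimum Length to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gravitational baryogenesis driven by a Generalized Uncertainty Principle (GUP), without expanding in the GUP parameters and without assuming sudden decoupling. We treat every GUP that is convex in the squared momentum. When the GUP acts through the horizon entropy, the quadratic GUP is extremal. This gives optimal upper bounds on the asymmetry and a two-sided window for the minimal length. A ceiling survives when the GUP also deforms the plasma. With the present tensor bound, these results exclude a curvature coupling suppressed by the reduced Planck mass, on which the earlier values $\alpha_0\sim10^4$, $\beta_0\sim-10^8$ rest. Lower cutoffs do work with a true minimal length. For a cutoff of $10^{16}$ GeV and a specified dimension-six rate, the horizon effect alone gives the observed asymmetry at $\beta_0=(6.3\text{--}6.7)\times10^8$. If a linear GUP term also acts on the plasma, about $35$ Planck lengths suffice at leading order.
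\end{abstract}

\noindent\emph{Keywords:} Quantum Gravity Phenomenology, Minimal Length, Horizon Thermodynamics, Baryon Asymmetry.

\section{Introduction}

Most attempts to join quantum theory and gravity lead to a shortest measurable length. At low energies this is commonly modelled by a Generalized Uncertainty Principle (GUP) \cite{KMM,ADV}, which we write as
\begin{equation}\label{gup}
\Delta x\,\Delta p\geq U(\Delta p)~,\qquad U(0)=1~.
\end{equation}
The most studied case is
\begin{equation}\label{lq}
U(q)=1-\alpha q+4\beta q^2~,\qquad \alpha=\alpha_0/M_P~,\qquad\beta=\beta_0/M_P^2~.
\end{equation}
We set $\hbar=c=k_B=1$. The Planck mass is $M_P=1/\ell_P=1.221\times10^{19}\GeV$ and the reduced Planck mass is $\Mb=2.435\times10^{18}\GeV$.

One possible trace of such physics is the excess of matter over anti-matter. The measured ratio of baryon number to entropy is $Y_{\rm obs}=8.7\times10^{-11}$ \cite{Planck}. Its generation normally requires baryon number violation, C and CP violation, and a departure from equilibrium \cite{Sakh}. In gravitational baryogenesis \cite{gravbar} a coupling $J^\mu\partial_\mu R/M_*^2$ biases the charge-violating reactions, and the asymmetry is kept when they decouple. The bias vanishes for ideal radiation in General Relativity, where $R=0$.

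A GUP can restore the bias in two ways.
\begin{enumerate}
\item[1)] It changes the horizon entropy and hence the Friedmann equations \cite{CCH,AA}. Das, Fridman, Lambiase and Vagenas \cite{DFLV} computed the resulting asymmetry to first order in $\alpha$ and $\beta$. With $M_*=\Mb$ they inferred $\alpha_0\sim10^4$ and $\beta_0\sim-10^8$. Other GUPs and entropies were studied in Refs.~\cite{Feng,LS}.
\item[2)] It changes the density of states of the plasma \cite{Chang}. Gour and Nandy \cite{GN} treated this effect for the quadratic GUP in the limits $\beta T^2\ll1$ and $\beta T^2\gg1$. Ref.~\cite{MGD} gives a related calculation in rainbow gravity.
\end{enumerate}
These studies take one deformation and one channel at a time, and read off the equilibrium asymmetry at a decoupling temperature. They leave open how much asymmetry a GUP can produce at all, and which minimal lengths are compatible with observation. We answer both questions for the first channel and bound the asymmetry when both channels act. Kinetic equations for gravitational leptogenesis were solved in Ref.~\cite{MS}. Mandel \cite{Mandel} obtained sharp yield bounds from the optical-depth form of such an equation, for a bias tied to entropy production. We use the same form. The new ingredient is a comparison principle that controls the source for a whole class of GUPs.

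Section \ref{sec2} derives this principle for the horizon entropy. Section \ref{sec3} gives the exact curvature source, and section \ref{sec4} bounds the thermodynamics of a deformed plasma. In section \ref{sec5} we obtain the asymmetry and compare it with observation. Section \ref{sec6} collects the conclusions and their assumptions.

\section{Modified horizon entropy}
\label{sec2}

Write $U(q)=\Phi(\zeta)$ with $\zeta=q^2$. We call the GUP \emph{convex} if $\Phi$ is convex, continuous at $0$ and twice continuously differentiable for $\zeta>0$ in its domain. This is the usual condition under which Jensen's inequality turns a deformed commutator into Eq.~(\ref{gup}) \cite{MNT}. It holds for Eq.~(\ref{lq}) with any $\alpha\geq0$ and either sign of $\beta$, and so for all the solutions of Ref.~\cite{DFLV}. It also holds for the all-order forms $e^{b\zeta}$ and $1/(1-b\zeta)$ of Refs.~\cite{Nouicer,Pedram}. From now on the GUP is convex.

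We follow the construction of Refs.~\cite{AA,DFLV} in a flat Universe. An absorbed quantum saturates Eq.~(\ref{gup}), with $\Delta x$ equal to the horizon diameter $2/H$. It carries one bit and increases the area $A$ by an amount proportional to $\Delta x\,\Delta p$. Hence
\begin{equation}\label{ent}
H=\frac{2q}{U(q)}~,\qquad \frac{\dd S}{\dd A}=\frac{1}{4\ell_P^2\,U(q)}~.
\end{equation}
Eliminating $q$ for Eq.~(\ref{lq}) returns the square-root expression of Ref.~\cite{DFLV}. It is simpler to keep $q$.

Let $\sigma=qU'/U=2\zeta\Phi'/\Phi$. Convexity gives
\begin{equation}\label{tangent}
\Phi(\zeta)-1\leq\zeta\Phi'(\zeta)\leq\Phi(2\zeta)-\Phi(\zeta)~,
\end{equation}
so $\sigma\to0$ as $q\to0$. The physical branch is the largest interval $(0,q_m)$ on which $U>0$ and $\sigma<1$. There $\dd\ln H/\dd\ln q=1-\sigma>0$, so $U$ is a function of $H$. The minimal length $\ell$ is the infimum of $U/q$ on this branch, and $H<2/\ell$. For Eq.~(\ref{lq}), $\ell=4\sqrt\beta-\alpha$ if $16\beta>\alpha^2$, and $\ell=0$ otherwise. We define
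\begin{equation}\label{defs}
\varepsilon=\frac{\dd\ln U}{\dd\ln H}=\frac{\sigma}{1-\sigma}~,\qquad
F=\int_0^H\frac{2H'\,\dd H'}{U(H')}~,\qquad
\lambda=\frac{FU}{H^2}=\int_0^1 2u\,\frac{U(H)}{U(uH)}\,\dd u~.
\end{equation}

Now put $\psi=\sigma(2-\sigma)$. Then $\psi<1$ and $\varepsilon=(1-\psi)^{-1/2}-1$, so $\psi$ and $\varepsilon$ have the same sign. Differentiation gives
\begin{equation}\label{mono}
\frac{\dd\psi}{\dd\ln H}=2\,\frac{\dd\sigma}{\dd\ln q}=2\psi+\frac{8\zeta^2\Phi''}{\Phi}\geq2\psi~.
\end{equation}
Therefore $\psi/H^2$ never decreases with $H$. In particular, if $\varepsilon>0$ at some $H$ then it is positive at all larger $H$. If $\varepsilon<0$ at some $H$ then it is negative at all smaller $H$.

Choose any $H_1$ with $H<H_1\leq2/\ell$ and set $z=H/H_1$. Since $\psi<1$ up to $H_1$, Eq.~(\ref{mono}) gives $\psi(H)\leq z^2$. Equality holds for the quadratic GUP with $4\beta=1/H_1^2$. For that model Eq.~(\ref{defs}) yields
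\begin{equation}\label{hats}
\hat\varepsilon=\frac{1}{\sqrt{1-z^2}}-1~,\quad
\hat U=\frac{2}{1+\sqrt{1-z^2}}~,\quad
\hat\lambda=\frac{4+\hat U+\hat U^2}{6}~,\quad
\frac{\hat F}{H_1^2}=\frac23\Big(1+\frac{3}{\hat U^2}-\frac{4}{\hat U^3}\Big)\leq\frac56~.
\end{equation}
All four functions increase with $z$. The endpoint $z=1$ is the maximal density of Ref.~\cite{AA}.

For a general GUP, $\psi\leq z^2$ means $\varepsilon\leq\hat\varepsilon$. Both $\ln U(H)$ and $\ln[U(H)/U(uH)]$ are integrals of $\varepsilon\,\dd\ln H$. This proves the comparison principle
\begin{equation}\label{comp}
-1<\varepsilon\leq\hat\varepsilon(z)~,\qquad U\leq\hat U(z)\leq2~,\qquad \frac23\leq\lambda\leq\hat\lambda(z)\leq\frac53~.
\end{equation}

Where $\varepsilon<0$, the sign property above gives $U<1$ and $\lambda<1$. Eq.~(\ref{tangent}) gives $|\sigma|\leq2(1-U)/U$, and so $|\varepsilon|\leq2(1-U)/(2-U)\leq1-U/2$. The maximum of $U^{1/4}(1-U/2)$ is $0.636$, at $U=2/5$. Thus
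\begin{equation}\label{neg}
\varepsilon<0\quad\Longrightarrow\quad\lambda<1\quad\text{and}\quad|\varepsilon|\,U^{1/4}<\frac23~.
\end{equation}

\section{Modified Friedmann equations}
\label{sec3}

For an entropy $S=f(A)/4\ell_P^2$, the first law at the apparent horizon gives $f'(A)\dot H=-(\rho+P)/2\Mb^2$ \cite{CCH,DFLV}, where $P=w\rho$ is the pressure. Here $f'=1/U$. We use $\dot\rho=-3H(\rho+P)$ and neglect the cosmological constant, which gives
\begin{equation}\label{fe}
\frac{\rho}{3\Mb^2}=F(H)~,\qquad \dot H=-\frac{(\rho+P)\,U}{2\Mb^2}=-\frac32(1+w)\lambda H^2~.
\end{equation}

We take the Ricci scalar directly from the metric, $R=6(\dot H+2H^2)$. With $c_s^2=\dd P/\dd\rho$, Eq.~(\ref{fe}) gives $\ddot H/\dot H=\dot U/U-3H(1+c_s^2)$. Inserting this in $\dot R=6\dot H(\ddot H/\dot H+4H)$, we find the exact relation
\begin{equation}\label{rdot}
\dot R=-\frac{3(\rho+P)}{\Mb^2}\,\big(\dot U+\delta\,HU\big)~,\qquad\delta=1-3c_s^2~.
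\end{equation}
The first term is the horizon channel and the second is the plasma channel.

For ideal radiation $\delta=0$ and $\dot R=24\lambda^2\varepsilon H^3$. For Eq.~(\ref{lq}) this expands as
\begin{equation}
\dot R=-12\alpha H^4+(48\beta+10\alpha^2)H^5+\mathcal O(H^6)~.
\end{equation}
The terms linear in $\alpha$ and $\beta$ agree with Ref.~\cite{DFLV}. At the temperature $2\times10^{16}\GeV$ used there, $H\simeq5\times10^{-5}M_P$. The fitted parameters then make $\alpha H$ or $|\beta|H^2$ of order one, so the series cannot be truncated.

\section{Modified plasma thermodynamics}
\label{sec4}

We model the plasma by the $90$ fermionic and $28$ bosonic states of the Standard Model, taken to be free and massless, so that $g_*=106.75$. Their occupation numbers are $n_{F,B}=1/(e^x\pm1)$ with $x=p/T$. A GUP replaces the usual measure by
\begin{equation}\label{measure}
\dd\nu=\frac{p^2\,\dd p}{2\pi^2J(p)}~,
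\end{equation}
where $J$ is the determinant of $-i[x_i,p_j]$ \cite{Chang,Ali}. We assume only that $J\to1$ as $p\to0$ and that $J\geq J_0>0$. We write $j=J_0^{-1/4}$.

The measure of Ref.~\cite{GN} has $J_0=1$. The commutator of Ref.~\cite{DFLV} has
\begin{equation}\label{J}
J=(1-\alpha p+\beta p^2)^2\,(1-2\alpha p+4\beta p^2)~.
\end{equation}
For $\beta=\alpha^2$, the choice of Ref.~\cite{ADV}, we may take $J_0=27/64$. For $4\beta\leq\alpha^2$ a nontrivial $J$ has a zero and the thermal integrals diverge. In that case only the horizon channel is defined.

The energy density defines a scale $\Theta$ through $\rho=\pi^2g_*\Theta^4/30$. Let $\chi=\partial n_{B-L}/\partial\mu$ be the susceptibility of $B-L$. For the ideal, hypercharge-neutral plasma $\Theta=T$ and
\[
\chi=\frac{T^2}{12}\Big(26-\frac{16^2}{22}\Big)=\kappa T^2~,\qquad\kappa=\frac{79}{66}~.
\]
Here $26$, $16$ and $22$ are the sums over states of $(B-L)^2$, of $B-L$ times hypercharge, and of hypercharge squared, with bosons counted twice. Constraints from conserved charges can only lower $\chi$. For any $J$ we therefore have
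\begin{equation}\label{k}
k\equiv\frac{\chi T}{\kappa\Theta^3}\leq\frac{26N}{\kappa\Theta^3}~,\qquad N=\int n_F(1-n_F)\,\dd\nu~.
\end{equation}

Three estimates control this quantity at all temperatures. First, for any $a>0$ the expression $n_F(1-n_F-p/a)$ is negative for $p>a$ and at most $(1-p/a)^2/4$ for $p\leq a$. Also $\rho\geq118\int p\,n_F\,\dd\nu$, because $n_B\geq n_F$. Integrating and choosing $a^4=80\pi^2J_0\rho/118$ gives
\[
N\leq\frac{\rho}{118a}+\frac{a^3}{240\pi^2J_0}=\frac43\,\frac{(\rho/118)^{3/4}}{(80\pi^2J_0)^{1/4}}<0.1014\,j\,\Theta^3~.
\]

Second, the Gibbs variational principle bounds the entropy density by $s\leq[\rho+P(T')]/T'$ for every $T'$. Since $P(T')\leq\pi^2g_*T'^4/(90J_0)$, the choice $T'=\Theta/j$ gives $s\leq4j\rho/(3\Theta)<46.83\,j\,\Theta^3$.

Third, we use $x\coth(x/2)\geq2$ and $e^{-x}\geq1-x$ to obtain
\[
\frac{28x^2n_B(1+n_B)}{n_F(1-n_F)}=28x^2\coth^2\frac x2\geq112~,\qquad
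\frac{x(28n_B+90n_F)}{n_F(1-n_F)}=\Big(28x\coth\frac x2+90x\Big)(1+e^{-x})\geq112~.
\]
After integration these give $\dd\rho/\dd T\geq112N$ and $\rho/T\geq112N$. Now $c_s^2=s/(\dd\rho/\dd T)$ and $1+w=sT/\rho$, so both $Nc_s^2$ and $N(1+w)$ are at most $s/112$. With Eq.~(\ref{k}) we arrive at
\begin{equation}\label{kb}
k\leq2.21\,j~,\qquad k\,c_s^2\leq9.1\,j~,\qquad k\,(1+w)\leq9.1\,j~.
\end{equation}
These bounds hold even in the strongly deformed regime, where $w$ and $c_s^2$ may be large.

\section{Gravitational Baryogenesis}
\label{sec5}

The curvature coupling \cite{gravbar} acts as a chemical potential $\mu=\xi\dot R/M_*^2$. Here $\xi=\pm1$ is the sign of the coupling, and Ref.~\cite{DFLV} corresponds to $\xi=-1$. We take the current to be that of $B-L$, since sphalerons leave a baryon yield $Y=\frac{28}{79}n_{B-L}/s$ \cite{HT}. If this charge relaxes at a rate $\Gamma(t)\geq0$, then in linear response
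\begin{equation}\label{kin}
\dot Y=-\Gamma\,(Y-Y_{\rm eq})~,\qquad Y_{\rm eq}=\frac{28}{79}\,\frac{\chi\mu}{s}~.
\end{equation}
The radiation era starts at $t=0$ with $H=H_R$, and a subscript $R$ refers to this time. We set $Y(0)=0$, which isolates the asymmetry produced in that era. Decoupling means that $\tau(t)=\int_t^\infty\Gamma\,\dd t'$ is finite.

Let $h=H/H_R$ and define $T_0$ by $3\Mb^2H_R^2=\pi^2g_*T_0^4/30$. Then $(\Theta/T_0)^4=F/H_R^2=\lambda h^2/U$. By Eq.~(\ref{rdot}) and $\rho+P=sT$, the final yield is exactly $Y=\xi Y_*y$, where
\begin{equation}\label{sol}
Y_*=\frac{28}{11}\,\frac{H_RT_0^3}{\Mb^2M_*^2}~,\qquad
y=\int_0^\infty\Gamma e^{-\tau}y_{\rm eq}\,\dd t~,\qquad
y_{\rm eq}=-\frac{k}{2H_R}\Big(\frac{\Theta}{T_0}\Big)^3\big(\dot U+\delta\,HU\big)~.
\end{equation}
We write $y=y_+-y_-$ for the contributions of the positive and negative parts of $y_{\rm eq}$, so that $|y|\leq\max(y_+,y_-)$.

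We begin with the setting of Ref.~\cite{DFLV}, where the plasma is ideal. Then $k=1$, $\delta=0$, $\Theta=T$ and
\begin{equation}\label{yeq}
y_{\rm eq}=h^{5/2}\lambda^{7/4}U^{1/4}\varepsilon~,\qquad H\,\dd t=-\frac{\dd h}{2\lambda h}~.
\end{equation}

\paragraph{Arbitrary rates.}
The weight $\Gamma e^{-\tau}$ integrates to $1-e^{-\tau(0)}<1$. We apply Eq.~(\ref{comp}) with $H_1=2/\ell$ to the positive part of Eq.~(\ref{yeq}), and Eq.~(\ref{neg}) to the negative part. For every convex GUP and every rate this gives
\begin{equation}\label{A}
\boxed{\,-\frac23<y\leq E\Big(\frac{\ell H_R}{2}\Big)\,}\qquad E(z)=\hat\lambda^{7/4}\hat U^{1/4}\hat\varepsilon=\frac{z^2}{2}+\mathcal O(z^4)~.
\end{equation}
The upper bound is optimal for every $\ell$. Indeed, take the quadratic GUP and a pulse $\Gamma=v/t_1$ on $[0,t_1]$. As $t_1\to0$ it gives $y\to(1-e^{-v})E$, so every value in $[0,E)$ is attained.

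\paragraph{Thermal rates.}
The function $E$ diverges as $z\to1$, because $\dot R$ diverges at the maximal density. Sudden decoupling would therefore allow any asymmetry. A weakly coupled plasma, however, obeys $\Gamma\leq\gamma T$ with $\gamma\lesssim1$, and this removes the divergence.

Suppose $y_{\rm eq}(t)>0$. Then $\varepsilon>0$ throughout $[0,t]$, so $U$ and $|\dot H|=2FU=2\lambda H^2$ decrease on that interval. It follows that $H_R-H\geq t\,|\dot H(t)|$, that is, $H_Rt\leq(1-h)/(2\lambda h^2)$. Eq.~(\ref{comp}) with $H_1=H_R$ gives
\[
\frac{\varepsilon^2(1-h)}{h^2}\leq\frac{h^2}{(1+h)\big(1+\sqrt{1-h^2}\big)^2}\leq\frac12~.
\]
Combining the two inequalities with Eq.~(\ref{yeq}), we get
\begin{equation}\label{sqrt}
y_{\rm eq}^2\,H_Rt\leq\tfrac14(\lambda h^2)^{5/2}U^{1/2}\leq\tfrac14\lambda_R^{5/2}U_R^{1/2}~.
\end{equation}
The elapsed optical depth $u(t)=\int_0^t\Gamma\,\dd t'$ is at most $\gamma T_Rt$, where $T_R=T_0(\lambda_R/U_R)^{1/4}$. With $X=\gamma T_0/H_R$, Eqs.~(\ref{sqrt}) and (\ref{comp}) give
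\[
y_{\rm eq}^2\,u\leq\tfrac14X\lambda_R^{11/4}U_R^{1/4}\leq2\,(5/6)^{11/4}X~.
\]
In Eq.~(\ref{sol}) we have $\Gamma e^{-\tau}\dd t=e^{u-V}\dd u$ with $V=\tau(0)$. Moreover $\int_0^Ve^{u-V}u^{-1/2}\dd u=2D(\sqrt V)$, where $D$ is Dawson's integral. Its maximum is $D_m=0.54104$, reached at $\sqrt V=0.92414$ \cite{AS}. Hence $y_+\leq2\sqrt2\,(5/6)^{11/8}D_m\sqrt X$.

For the negative part we drop $e^{-\tau}$ and use $\lambda|\varepsilon|<1$. This gives $y_-\leq\frac X2\int_0^1h\,\dd h=X/4$. Since also $y_-<2/3$, we have $y_-\leq\sqrt{X/6}$. Altogether
\begin{equation}\label{B}
\boxed{\,|y|\leq\max(y_+,y_-)\leq C\sqrt{\frac{\gamma T_0}{H_R}}\,}\qquad C=2\sqrt2\Big(\frac56\Big)^{11/8}D_m=1.191~.
\end{equation}

No GUP parameter appears in this bound, and $C$ cannot be lowered. To see this, take the quadratic GUP with $\ell H_R\to2$. Then $\lambda_R=5/3$, $U_R=2$, and Eq.~(\ref{sqrt}) becomes an equality as $H_Rt\to0$. Let $\Gamma=\gamma T$ until $\sqrt u=0.92414$, and $\Gamma=0$ afterwards. The pulse lasts for $H_Rt\sim1/X$, so $y/\sqrt X\to C$ as $X\to\infty$.

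\paragraph{Power-law rates.}
Operators of dimension five and six give $\Gamma\propto T^3$ and $\Gamma\propto T^5$. More generally, suppose that $\Gamma/T^n$ does not increase with $T$, for some $n>2$. Since $\dd\ln H/\dd\ln T=2\lambda\geq4/3$, we have
\[
\tau=\int_0^T\frac{\Gamma}{H}\,\frac{\dd T'}{T'}\geq\frac{\Gamma(T)}{(n-\frac43)H(T)}~.
\]
As $\tau e^{-\tau}\leq1/e$, it follows that $\Gamma e^{-\tau}\leq(n-\frac43)H/e$. Eq.~(\ref{yeq}) then gives
\[
y_\pm\leq\frac{n-\frac43}{2e}\int_{\pm\varepsilon>0}h^{3/2}\lambda^{3/4}U^{1/4}|\varepsilon|\,\dd h~.
\]
For the lower sign the integral is below $2/3$ by Eq.~(\ref{neg}). For the upper sign we use Eq.~(\ref{comp}) with $H_1=H_R$, so that $h=2(\hat U-1)^{1/2}/\hat U$. The integral is then at most
\[
\int_1^2\big(\hat F/H_R^2\big)^{3/4}h\,\dd\hat U\leq(5/6)^{3/4}(4-\pi)<0.749~.
\]
Whatever the strength of the interaction, we obtain
\begin{equation}\label{Cb}
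\boxed{\,|y|\leq0.138\,\big(n-\tfrac43\big)\,}
\end{equation}

This bound is close to optimal for $n=5$, where it equals $0.506$. Take the quadratic GUP and the dimension-six rate
\begin{equation}\label{rate}
\Gamma=3v\sqrt F\,(T/T_R)^3\propto T^5~.
\end{equation}
Since $F\leq H^2$, we have $\tau\leq v$. For $v=1$ and $\ell H_R\to2$, Eqs.~(\ref{sol}) and (\ref{hats}) give
\begin{equation}\label{low}
y\geq\frac{3}{2e}\Big(\frac65\Big)^{3/4}\int_1^2\Big(\frac{\hat F}{H_R^2}\Big)^2\dd\hat U=\frac{3}{2e}\Big(\frac65\Big)^{3/4}\frac{22}{45}>0.309~.
\end{equation}

The same model can be evaluated with controlled error at any $z=\ell H_R/2$. Put $r=T/T_R$ and $\varphi=\lambda_R/U_R$. Eq.~(\ref{hats}) gives $\dd U/\dd F=\beta U^4/(2-U)$, and so
\[
y=\frac32\,v\,z^2\varphi^{9/4}\int_0^1r^{11}\,\frac{U^4}{2-U}\,e^{-\tau}\,\dd r~.
\]
The ratio $F/H^2$ is an average of $1/U$ and decreases with $H$. Hence $\sqrt\varphi\,vr^3\leq\tau\leq vr^3$. With $I_a(v)=\int_0^vu^{a-1}e^{-u}\dd u$ we find
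\begin{equation}\label{encl}
y=\frac{z^2}{2}\,\frac{I_4(v)}{v^3}\,\theta~,\qquad
\varphi^{9/4}\leq\theta\leq\varphi^{9/4}\,\frac{U_R^4}{2-U_R}\,e^{v(1-\sqrt\varphi)}~.
\end{equation}
For small $z$, sudden decoupling at $\Gamma=H$ would give $y=z^2/(54v^3)$. The true yield is $27I_4(v)$ times this, a factor that tends to $162$ at large $v$. The kinetics therefore matters even when the GUP correction is small.

\paragraph{Both channels.}
Now let the plasma be deformed as in section \ref{sec4}, and let $\Gamma\leq\gamma\Theta$. Since $|\delta|\leq\max(1,3c_s^2)$, Eqs.~(\ref{kb}) and (\ref{comp}) bound the $\delta$ term of $y_{\rm eq}$ by
\[
\tfrac12\,k|\delta|\,h^{5/2}\lambda^{3/4}U^{1/4}\leq27.3\,j\,(5/6)^{3/4}<24\,j~.
\]
Its contribution to $|y|$ is thus below $24j$ for any rate.

For the $\dot U$ term we introduce a new time by $\dd\tilde t=m\,\dd t$, with $m=\frac34(1+w)$. By Eq.~(\ref{fe}), $H$, $U$ and $\Theta$ depend on $\tilde t$ exactly as they depend on $t$ for ideal radiation. This term therefore contributes $\int k\Gamma e^{-\tau}\tilde y_{\rm eq}\,\dd\tilde t$, where $\tilde y_{\rm eq}$ is given by Eq.~(\ref{yeq}) and $\tau=\int_{\tilde t}^\infty(\Gamma/m)\,\dd\tilde t'$.

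Let $K=\frac34\times9.1\,j$ and $\tilde\Gamma=k\Gamma/K$. Eq.~(\ref{kb}) gives $\tilde\Gamma\leq\Gamma/m$ and $\tilde\Gamma\leq(2.21j/K)\gamma\Theta$. By the first inequality, the positive and negative parts of the contribution are at most $K$ times those of the ideal problem with rate $\tilde\Gamma$. By the second, Eq.~(\ref{B}) applies to that problem with $\gamma$ replaced by $2.21j\gamma/K$. Since $\sqrt{2.21jK}<3.9j$, we conclude that
\begin{equation}\label{Db}
\boxed{\,|y|\leq J_0^{-1/4}\Big(24+3.9\,C\sqrt{\gamma T_0/H_R}\Big)\,}
\end{equation}
The constants here are not claimed to be optimal.

For an explicit example with both channels we take Eq.~(\ref{J}) with $\beta=\alpha^2$, so that $\ell=3\alpha$. In this example alone we work to leading order in $\alpha T$. Using $1/J=1+4\alpha p+\mathcal O(\alpha^2p^2)$ in the pressure integral gives
\[
P=\frac{\pi^2g_*T^4}{90}\,(1+b\,\alpha T)~,\qquad b=12\,\frac{\zeta(5)}{\zeta(4)}\,\frac{28+\frac{15}{16}\,90}{g_*}=12.1~,
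\]
where $\zeta(\cdot)$ is the Riemann zeta function. Hence $\delta=\frac{5}{12}b\,\alpha T=5.04\,\alpha T$. The plasma term exceeds the horizon term by the large factor $\delta/(2|\varepsilon|)=5.04\,T/H$. Thus $y_{\rm eq}\simeq-\frac12\delta_Rr^6$, and the rate (\ref{rate}) gives
\begin{equation}\label{lin}
y\simeq-2.52\,\alpha T_R\,\frac{I_3(v)}{v^2}~.
\end{equation}
For $\alpha=0$ the same steps, with $1/J\simeq1-6\beta p^2$, give $\delta=-73\beta T^2$ and $y\simeq36.5\,\beta T_R^2\,I_{10/3}(v)/v^{7/3}$. This value of $\delta$ agrees with Ref.~\cite{GN} after rescaling $\beta$.

\paragraph{Comparison with observation.}
The tensor-to-scalar ratio is below $0.036$ \cite{BK}. With the standard tensor spectrum this means $H_R\leq H_I=4.7\times10^{13}\GeV$. At $H_R=H_I$ we have $T_0=5.78\times10^{15}\GeV$ and $C\sqrt{T_0/H_R}=13.2$. In general
\begin{equation}\label{obs}
Y_*=6.58\times10^{-13}\Big(\frac{\Mb}{M_*}\Big)^2\Big(\frac{H_R}{H_I}\Big)^{5/2},\qquad
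Y=Y_{\rm obs}\iff\xi y=132.2\Big(\frac{M_*}{\Mb}\Big)^2\Big(\frac{H_I}{H_R}\Big)^{5/2}.
\end{equation}
Each of our bounds on $|Y|$ grows with $H_R$. Taking $\gamma=1$, we reach the following results.
\begin{itemize}
\item \emph{Horizon channel, either sign.} Eq.~(\ref{B}) gives $|Y|\leq8.7\times10^{-12}(\Mb/M_*)^2$, so $M_*\leq7.7\times10^{17}\GeV$.

\item \emph{Horizon channel, $\xi=-1$.} Eq.~(\ref{A}) gives $Y<4.4\times10^{-13}(\Mb/M_*)^2$ for any rate. With $M_*=\Mb$, as in Ref.~\cite{DFLV}, this is too small by a factor of about $200$ for all $\alpha_0\geq0$ and all $\beta_0$.

\item \emph{Horizon channel, $\xi=+1$.} This is the only sign that works when $U$ is increasing. Eq.~(\ref{A}) bounds $\ell$ from below, and Eq.~(\ref{B}) with $H_R<2/\ell$ bounds it from above:
\begin{equation}\label{window}
E^{-1}\Big(132.2\,\frac{M_*^2}{\Mb^2}\Big)\leq\frac{\ell H_I}{2}\leq\Big(\frac{7.7\times10^{17}\GeV}{M_*}\Big)^{8/9},\qquad\frac{2}{H_I}=8.4\times10^{-30}\,\mathrm m~.
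\end{equation}
The upper limit on $\ell$ does not rely on the tensor bound, since $H_I$ cancels from it. For $M_*=10^{16}\GeV$ the window is $5.5\times10^{-31}\,\mathrm m\leq\ell\leq4.0\times10^{-28}\,\mathrm m$.

\item \emph{Horizon channel, dimension-six rate.} By Eq.~(\ref{Cb}), no convex GUP works for $M_*>1.51\times10^{17}\GeV$. By Eq.~(\ref{low}) and continuity in $v$, the quadratic GUP with $\beta>0$ and $\xi=+1$ works for every $M_*<1.17\times10^{17}\GeV$.

\item \emph{Both channels.} Eq.~(\ref{Db}) gives $|Y|\leq5.0\times10^{-11}J_0^{-1/4}(\Mb/M_*)^2$. This excludes $M_*\geq\Mb$ whenever $J_0\geq0.11$. It covers the measure of Ref.~\cite{GN} at every value of $\beta T^2$, and Eq.~(\ref{J}) with $\beta=\alpha^2$.
\end{itemize}

Definite GUP parameters follow once a model is chosen. Take $M_*=10^{16}\GeV$, $H_R=H_I$ and the rate (\ref{rate}) with $v=1$. Then $|y|=2.23\times10^{-3}$ is required, while $I_4(1)=6-16/e$ and $I_3(1)=2-5/e$.
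\begin{itemize}
\item \emph{Quadratic GUP, horizon only ($\xi=+1$).} At $\beta_0=6.3\times10^8$, Eq.~(\ref{encl}) has $z^2=0.0373$ and $\theta\leq1.041$, so $y$ is too small. At $\beta_0=6.7\times10^8$ it has $z^2=0.0397$ and $\theta\geq0.988$, so $y$ is too large. The observed asymmetry is thus obtained within $6.3\times10^8<\beta_0<6.7\times10^8$, where $\ell\approx1.6\times10^{-30}\,\mathrm m$.

\item \emph{Linear and quadratic GUP, both channels ($\beta_0=\alpha_0^2$, $\xi=-1$).} Eq.~(\ref{lin}) gives $y\simeq-1.9\times10^{-4}\alpha_0$. Hence $\alpha_0\approx12$ and $\ell\approx35\,\ell_P$. The expansion parameter is $b\,\alpha T_R\approx0.07$. With the same inputs and $\xi=+1$, a purely quadratic plasma effect would need $\ell\approx175\,\ell_P$.
\end{itemize}
In both examples $|\mu|/T<10^{-7}$, so linear response applies. The running of the Standard Model couplings adds $\delta\sim10^{-4}$, well below the GUP sources $2\varepsilon_R\approx0.04$ and $\delta_R\approx0.03$. The first example has $\ell T_R\gg1$. Like Ref.~\cite{DFLV}, it therefore needs a GUP that affects the horizon but not the plasma. The second has $\ell T_R\approx0.02$ and needs no such restriction.

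\section{Conclusion}
\label{sec6}

Convexity in the squared momentum makes the quadratic GUP extremal. The uncertainty product at the horizon can at most double, and its rate of change is limited as well. Together with the exact source (\ref{rdot}), this gives the optimal upper bounds (\ref{A}) and (\ref{B}), the nearly optimal bound (\ref{Cb}), and the window (\ref{window}) for the minimal length. A deformed plasma raises the ceiling to at most Eq.~(\ref{Db}). A cutoff at the reduced Planck mass cannot give the observed asymmetry in these models, however large the GUP parameters are. A cutoff near the unification scale can, and it needs no negative $\beta_0$. When the linear term acts on the plasma, the required length falls to a few tens of Planck lengths.

These statements rest on the thermodynamic Friedmann equations and on a single relaxing charge. They concern the radiation era and say nothing about an asymmetry made during reheating. As in Refs.~\cite{DFLV,GN}, we neglect the back-reaction of the curvature coupling on the metric, which is studied in Refs.~\cite{AD,PFM}. The numerical limits use the standard tensor spectrum, and Eq.~(\ref{obs}) shows how they scale if it changes.

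The explicit solutions also assume $\kappa=79/66$ and no further $B-L$ violation, such as washout by Majorana neutrino masses. The upper bounds need neither assumption. Extra washout is part of $\Gamma$, and a smaller susceptibility only reduces $y_+$ and $y_-$. Finding the optimal constant for a deformed plasma remains open.

\end{document}
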